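# Exact leverage conditions for regression adjustment in completely randomized experiments with one or many outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regression adjustment can improve the precision of a randomized experiment without an outcome model. Lei and Ding (2021) proved that a debiased least squares estimator keeps its fixed-dimensional normal limit when $\kappa^2p\log p\to0$, where $p$ is the number of covariates and $\kappa$ is the largest leverage score. We show that a closed-form leave-one-out estimator has this limit when $pq^{1/\kappa}\to0$, where $q$ is the share of the larger arm. This is the exact condition in terms of $p$ and $\kappa$: without it, there are covariate matrices for which no estimator is consistent. We then let the outcome take values in an arbitrary normed space, which covers any number of outcomes and whole distribution functions. There we obtain the optimal remainder, and a condition that is necessary and sufficient for every sequence of covariate matrices. The proofs use new dimension-free inequalities for sampling without replacement.

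## 1 Introduction

### 1.1 The randomization model

Consider $n$ units with covariates $x_i\in\mathbb R^p$, $p\ge1$, and potential outcomes $Y_i(1),Y_i(0)$. As in Neyman (1923), these quantities are fixed. The treated set $\mathcal T_1$ is a uniformly random subset of size $n_1$, and its complement $\mathcal T_0$ has size $n_0$. We observe $Y_i(t)$ for $i\in\mathcal T_t$ and estimate $\tau=n^{-1}\sum_i\{Y_i(1)-Y_i(0)\}$. Put $q=\max(n_0,n_1)/n$.

Let $X$ be the covariate matrix and suppose that $(\mathbf 1,X)$ has rank $p+1$. Let $U$ have orthonormal columns with the same span, and denote its rows by $u_i^{\mathsf T}$. Define
$$H=UU^{\mathsf T},\qquad h_i=H_{ii},\qquad \kappa=\max_i h_i .$$
Our leverage scores include the intercept. The maximum leverage of Lei and Ding (2021) is $\kappa-1/n$, which lies in $[\kappa/2,\kappa]$. Unless stated otherwise, $\|\cdot\|$ is the Euclidean norm for vectors and the operator norm for matrices. The vectors $\xi$ and $g$ have independent Rademacher and standard normal entries, and are independent of the assignment.

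### 1.2 Regression adjustment with many covariates

Let $e(t)=(I-H)Y(t)$ be the population residuals, and put
$$\mathcal E_2=n^{-1}\max_t\|e(t)\|^2,\qquad \mathcal E_\infty=\max_t\|e(t)\|_\infty .$$
An oracle who adjusts with the population least squares slopes has error
$$\hat\tau_e=n_1^{-1}\sum_{i\in\mathcal T_1}e_i(1)-n_0^{-1}\sum_{i\in\mathcal T_0}e_i(0).$$
Its variance is $\sigma_n^2/(n-1)$, where
$$\sigma_n^2=n_1^{-1}\|e(1)\|^2+n_0^{-1}\|e(0)\|^2-n^{-1}\|e(1)-e(0)\|^2 .$$

Lin (2013) showed that separate least squares fits in the two arms match the oracle when $p$ is fixed. Lei and Ding (2021) corrected the leading bias. They proved the same result under $\kappa\log p\to0$ and $\kappa^2p\log p\to0$, which allows $p=o\{n^{2/3}/(\log n)^{1/3}\}$ for nearly equal leverage scores. Their outcome assumptions concern only the residuals, so the covariates may be arbitrarily predictive. We keep those outcome assumptions and ask what is needed of the covariates. Section 3.5 discusses later work.

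### 1.3 Our contributions

For one outcome, we prove a finite-sample expansion with the optimal remainder $(\kappa\mathcal E_2/n)^{1/2}$. It does not require the sample Gram matrices to concentrate. Their smallest eigenvalues may be as small as $\exp(-c/\kappa)$, and this is optimal apart from the constant. Asymptotic normality follows whenever
$$pq^{1/\kappa}\to0, \tag{1}$$
and (1) is the exact condition in terms of $p$ and $\kappa$.

For outcomes in an arbitrary normed space, we show that the oracle can be matched if and only if
$$\ell:=\max_{1\le k\le n}h_{(k)}\log(k+1)\to0, \tag{2}$$
where $h_{(1)}\ge h_{(2)}\ge\cdots$ are the ordered leverage scores. This equivalence holds for each sequence of covariate matrices, not only in the worst case. No entropy or moment condition is placed on the outcomes. The optimal relative remainder has order $\mathbb E\|H\xi\|_\infty$, and the same estimator attains it.

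## 2 Regression Adjustment

### 2.1 Point estimators

For a set $S$ of units, let $G_S=\sum_{i\in S}u_iu_i^{\mathsf T}$ and let $\lambda(S)$ be its smallest eigenvalue. Note that $0\preceq G_S\preceq I$. For $i\in\mathcal T_t$, let $\hat e_i$ be the residual from the least squares fit in arm $t$, and define
$$\hat h_i=u_i^{\mathsf T}G_{\mathcal T_t}^{-1}u_i,\qquad w_i=n^{-1}\mathbf 1^{\mathsf T}UG_{\mathcal T_t}^{-1}u_i .$$
Lin's estimator is $\hat\mu_1-\hat\mu_0$, where $\hat\mu_t=\sum_{i\in\mathcal T_t}w_iY_i(t)$.

Fix a threshold $\epsilon\in(0,\kappa]$ and let $\mathcal K_t=\{i\in\mathcal T_t:\hat h_i>1-\epsilon\}$. We study $\hat\tau_{\rm loo}=\hat\mu_1^{\rm loo}-\hat\mu_0^{\rm loo}$, where
$$\hat\mu_t^{\rm loo}=\hat\mu_t+\frac1{n_t}\sum_{i\in\mathcal T_t\setminus\mathcal K_t}\Big(\frac{n-n_t+1}{n}-w_i\Big)\frac{\hat e_i}{1-\hat h_i}. \tag{3}$$
Set $\hat\tau_{\rm loo}=0$ if either Gram matrix is singular. A default threshold is $\epsilon_0=\{\kappa/\log(p+2)\}^2$.

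When $\mathcal K_t$ is empty, (3) is the leave-one-out regression estimator of Mickey (1959). Our only change is to omit the correction for units whose deletion makes the fit nearly singular. Such units occur near the boundary of (1).

### 2.2 Variance estimators

We use the HC0 estimator
$$\hat\sigma^2=\sum_{t=0,1}\frac{n}{n_t(n_t-1)}\sum_{i\in\mathcal T_t}\hat e_i^2 .$$
The HC1–HC3 versions are at least as large whenever they are defined, so they inherit its conservativeness.

## 3 Main Results

### 3.1 Regularity conditions

**Assumption 1.** The share $q$ is bounded away from one.

Throughout, $c$ and $C$ are positive constants that depend only on this bound.

Let $S^*$ contain each unit independently with probability $(1-\epsilon)(1-q)$, so that it is about as large as the smaller arm. Put $\delta=\mathbb P\{\lambda(S^*)<\epsilon\}$. This number does not involve the outcomes.

**Assumption 2.** $\kappa\{1+\log(1/\epsilon)\}\to0$ and $\delta\to0$.

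The remaining two assumptions are those of Lei and Ding (2021).

**Assumption 3.** $e(1)^{\mathsf T}e(0)\ge-(1-\eta)\|e(1)\|\|e(0)\|$ for a fixed $\eta\in(0,1)$.

**Assumption 4.** $\mathcal E_\infty^2/(n\mathcal E_2)\to0$.

To verify Assumption 2 from the leverage scores, define $\Lambda=\sum_ih_iq^{1/h_i}$.

**Proposition 1.** Under Assumption 1, Assumption 2 holds in each of the following cases:

1. $pq^{1/\kappa}\to0$ and $\epsilon=\epsilon_0$;
2. $\Lambda\to0$, $\kappa\log\log(p+2)\to0$ and $\epsilon=\epsilon_0$;
3. $\ell\to0$ and $\epsilon=\kappa$.

Since $h_{(k)}\le\min\{\kappa,(p+1)/k\}$, we have $\ell\le\kappa\log\{1+(p+1)/\kappa\}$. Thus $\kappa\log(p+1)\to0$ implies both (1) and (2).

### 3.2 Asymptotic expansions

Define the observable event
$$\mathcal A=\{\lambda(\mathcal T_t)\ge\epsilon\text{ and }|\mathcal K_t|\le1/\epsilon\text{ for }t=0,1\}.$$

**Theorem 1.** Under Assumption 1, if $\kappa\{1+\log(1/\epsilon)\}\le c$, then for all potential outcomes,
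$$\mathbb E\{(\hat\tau_{\rm loo}-\tau-\hat\tau_e)^2\,1_{\mathcal A}\}\le C\kappa\mathcal E_2/n,\qquad \mathbb P(\mathcal A^c)\le8\delta .$$

The corresponding remainder in Lei and Ding (2021) has order $\{(\kappa^2p\log p+\kappa)\mathcal E_2/n\}^{1/2}$.

### 3.3 Asymptotic normality and variance estimation

**Theorem 2.** Under Assumptions 1–4,
$$n^{1/2}(\hat\tau_{\rm loo}-\tau)/\sigma_n\rightsquigarrow N(0,1), \tag{4}$$
and $\hat\sigma^2=\sigma_n^2\{1+o_{\mathbb P}(1)\}+n^{-1}\|e(1)-e(0)\|^2$. Hence the Wald interval is asymptotically conservative.

The next theorem gives matching limits for an arbitrary estimator $\tilde\tau$.

**Theorem 3.** Suppose that Assumption 1 holds.

(a) Let $(\mathbf 1,X)$ span the indicators of a partition into $p+1$ groups, and suppose that $\Lambda\not\to0$. For any $\tilde\tau$, any prescribed residuals and any $M_n>0$, there are potential outcomes with those residuals such that $\limsup_n\mathbb P(|\tilde\tau-\tau|\ge M_n)>0$.

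(b) There are balanced experiments with $\kappa\to0$, $\delta\to0$ and $\kappa\log(1/\epsilon)=O(1)$ that have the following property. For any $\tilde\tau$, some outcomes satisfying Assumptions 3 and 4 give $n^{1/2}|\tilde\tau-\tau|/\sigma_n\to\infty$ in probability.

(c) For every $X$ and every $\tilde\tau$, some outcomes give $\mathbb P\{|\tilde\tau-\tau-\hat\tau_e|>c(\kappa\mathcal E_2/n)^{1/2}\}\ge c$.

**Corollary 1.** Suppose that Assumption 1 holds, and let $b=b_n\ge2$ be integers with $(p+1)b\le n$. There is an estimator with the limit (4), for all $X$ with $p$ columns and $\kappa\le1/b$ and all outcomes satisfying Assumptions 3 and 4, if and only if $pq^b\to0$.

Sufficiency follows from Proposition 1 and Theorem 2. For necessity, apply Theorem 3(a) to $p$ groups of size $b$ and one group containing the other units. Take $e(1)=e(0)$ to alternate between $1$ and $-1$ within groups, with one zero in each group of odd size.

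For example, a balanced experiment with equal leverage scores can use $n/\log_2n$ covariates.

### 3.4 Many outcomes

Now let the potential outcomes take values in any real normed space, whose norm we also write as $\|\cdot\|$. The definitions of $e(t)$, $\hat\tau_e$ and $\hat\tau_{\rm loo}$ are linear in the outcomes and still apply. Define
$$\mathcal R=\max_t\mathbb E\Big\|n^{-1}\sum_i\xi_ie_i(t)\Big\|,\qquad \omega=\mathbb E\|H\xi\|_\infty .$$
By Lemma A.3, $\mathcal R$ is comparable to the larger of the oracle's expected errors in the two arms. For a real outcome it is comparable to $(\mathcal E_2/n)^{1/2}$. By Lemma A.6,
$$c\min(\ell,1)\le\omega\le C\ell^{1/2}. \tag{5}$$

**Theorem 4.** Suppose that Assumption 1 holds.

(a) If $\ell\le c$, the event $\mathcal B=\{\lambda(\mathcal T_t)\ge n_t/(2n)\text{ for }t=0,1\}$ has probability at least $1-C\ell^{1/2}$. For every normed space and all potential outcomes,
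$$\mathbb E\{\|\hat\tau_{\rm loo}-\tau-\hat\tau_e\|\,1_{\mathcal B}\}\le C\omega\mathcal R, \tag{6}$$
$$\mathbb E\Big\{\Big\|n_t^{-1}\sum_{i\in\mathcal T_t}g_i\{\hat e_i-e_i(t)\}\Big\|\,1_{\mathcal B}\Big\}\le C\omega\mathcal R\qquad(t=0,1). \tag{7}$$

(b) For every $X$ and every estimator $\tilde\tau$, there are outcomes in $(\mathbb R^n,\|\cdot\|_\infty)$ such that
$$\mathbb P\{\|\tilde\tau-\tau-\hat\tau_e\|_\infty>c\min(\omega,1)\mathcal R\}\ge c .$$

Together with (5), this gives a complete characterization.

**Corollary 2.** Under Assumption 1, the following are equivalent for any sequence of covariate matrices:

1. $\ell\to0$;
2. $\|\hat\tau_{\rm loo}-\tau-\hat\tau_e\|=o_{\mathbb P}(\mathcal R)$ for all sequences of normed spaces and potential outcomes;
3. some estimator has the property in 2.

Under (2), any functional limit theorem for $n^{1/2}\hat\tau_e$ therefore transfers to $n^{1/2}(\hat\tau_{\rm loo}-\tau)$, provided that $\mathcal R=O(n^{-1/2})$. Inequality (7) permits the use of sample residuals in a multiplier bootstrap.

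For an example, replace a real outcome by the function $y\mapsto1\{Y_i(t)\le y\}$, with the supremum norm. Tool (T1) below and Doob's inequality give $\mathcal R\le Cn^{-1/2}$. So the estimated difference of distribution functions is uniformly within $O_{\mathbb P}(\omega n^{-1/2})$ of its oracle version, with no assumption on the outcomes.

### 3.5 Comparison with existing results

The closest estimator to (3) is the leave-one-out estimator of Chiang, Matsushita and Otsu (2023). They prove (4) under $\kappa\log p\to0$ and $\kappa^2p^{1/2}+\kappa^3p(\log p)^2\to0$. Song (2025) uses Neumann series and swap inequalities, as we do, and reaches $p^{d+3}(\log p)^{d+1}=o(n^{d+2})$ with a correction of fixed degree $d$. Wu and Gagnon-Bartsch (2018), Chang, Middleton and Aronow (2024), and Abadie et al. (2025) study related unbiased estimators.

Lu, Shi, Liu and Ding (2025) show that conditional cross-fitting matches the oracle when the fit on each subsample is consistent. For least squares, this consistency follows from the lemmas of Lei and Ding under $\kappa\log p\to0$. We therefore do not claim as new the mere removal of $\kappa^2p\log p\to0$ for one outcome. The new points for one outcome are the tolerance of nearly singular Gram matrices and the exact boundary. Near that boundary, a fit on half of an arm can be singular with probability tending to one.

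Lu, Yang and Wang (2025) use the Gram matrix of all units. They obtain (4) for $p=o(n)$ without a leverage condition, and a normal limit with a different variance when $p\asymp n$. They assume bounded outcome variances, tail conditions on the outcomes, and $\liminf\sigma_n^2>0$. These conditions limit how predictive the covariates can be, and Theorem 3(a) shows that some such limit is unavoidable. Neither their result nor ours contains the other.

Oka et al. (2024) give functional limit theorems for adjusted distribution functions under independent sampling. We know of no earlier counterpart of Theorem 4 or Corollary 2.

Our results for one outcome have two limitations. They do not give a necessary and sufficient condition for every individual sequence of covariate matrices. Also, the criterion $\Lambda\to0$ is necessary for all group-indicator designs, but we prove its sufficiency only when $\kappa\log\log(p+2)\to0$. Corollaries 1 and 2 need no such side condition.

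# Supplementary Material: Proofs

Section A states the lemmas, Section B proves the main results, and Section C proves the lemmas. When working in one arm we write
$$T=\mathcal T_t,\quad m=n_t,\quad \pi=m/n,\quad N=n-m+1,\quad e=e(t),\quad z_S=\sum_{i\in S}u_ie_i .$$
We write $S\pm i$ for adding or removing a unit, and $\|V\|_{L^r}=(\mathbb E\|V\|^r)^{1/r}$. Since $\kappa\ge2/n$, a small $\kappa$ forces $n$ to be large.

## A Technical Lemmas

### A.1 Existing tools

**(T1)** Let $y_i$ be vectors in a normed space and let $r\in\{1,2\}$. For scalars $a_i$,
$$\Big\|\sum\xi_ia_iy_i\Big\|_{L^r}\le\max_i|a_i|\,\Big\|\sum\xi_iy_i\Big\|_{L^r},\qquad \Big\|\sum\xi_iy_i\Big\|_{L^r}\le C\Big\|\sum g_iy_i\Big\|_{L^r}.$$
The $L^1$ and $L^2$ norms of a Rademacher or Gaussian sum are comparable. If $g'$ is centered Gaussian with covariance at most $a^2I$, then $\|\sum g_i'y_i\|_{L^r}\le a\|\sum g_iy_i\|_{L^r}$. See Ledoux and Talagrand (1991, Chapters 3–4).

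**(T2)** For Euclidean vectors $y_k$, van Handel (2018, Theorem 7.1) gives
$$\mathbb E\Big\|\sum_kg_ky_ky_k^{\mathsf T}\Big\|\le C\Big\|\sum_ky_ky_k^{\mathsf T}\Big\|^{1/2}\max_k\|y_k\|\{\log(k+1)\}^{1/2}.$$

**(T3)** If $t_1,\dots,t_K$ have pairwise Euclidean distances at least $a$ and $\|t_j\|_\infty\le b$, then $\mathbb E\max_j\xi^{\mathsf T}t_j\ge c\min\{a(\log K)^{1/2},a^2/b\}$ (Talagrand, 2021, Theorem 6.4.1).

**(T4)** A convex $L$-Lipschitz function $f$ of independent $[0,1]$-valued variables satisfies $\mathbb P(f>\mathbb Ef+x)\le\exp\{-x^2/(2L^2)\}$ (Boucheron et al., 2013, Theorem 6.10).

**(T5)** Independent symmetric random matrices satisfy $\mathbb E\operatorname{tr}\exp(\sum V_i)\le\operatorname{tr}\exp(\sum\log\mathbb E\exp V_i)$ (Tropp, 2012, Lemma 3.4).

**(T6)** For disjoint groups, the indicators that a uniform subset of fixed size misses each group are negatively associated (Joag-Dev and Proschan, 1983). So the number $K$ of missed groups satisfies $\mathbb P(K=0)\le\exp(-\mathbb EK)$ and $\operatorname{Var}K\le\mathbb EK$.

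We also use the fact that an integer mean of a binomial variable is a median.

### A.2 General results for sampling without replacement

Let $S$ be a uniform subset of size $s$, and put $\gamma=1/s+1/(n-s)$. Let $S'=S-J+J'$, where $J\in S$ and $J'\notin S$ are chosen uniformly. For a vector-valued function $v$ of $S$, define
$$\|v\|_*^2=\mathbb E\|v(S)\|^2+n\,\mathbb E\|v(S')-v(S)\|^2 .$$
We say that $v$ has degree at most $k$ if it is a polynomial of degree at most $k$ in the indicators $1\{i\in S\}$.

**Lemma A.1.** If $v$ takes values in $\mathbb R^{p+1}$ and has degree at most $k$, then
$$\mathbb E\|v(S')-v(S)\|^2\le2k\gamma\|v\|_{L^2}^2,\qquad \|(G_S-sI/n)v\|_{L^2}\le2\{(k+1)\kappa\}^{1/2}\|v\|_{L^2}.$$

The second bound has no factor $\log p$. It replaces concentration of the Gram matrix in the proof of Theorem 1.

Let $F$ map sets of size $m-1$ to $\mathbb R^n$. Define
$$F_i^\circ(S)=F_i(S)-N^{-1}\sum_{j\notin S}F_j(S),\qquad D(F)=\sum_{i\in T}F_i^\circ(T-i).$$

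**Lemma A.2.** Under Assumption 1, $\|D(F)\|_{L^2}\le C\|F\|_*$.

**Lemma A.3.** For vectors $y_i$ in a normed space,
$$\Big\|\sum_i(1\{i\in S\}-s/n)y_i\Big\|_{L^2}\le2\Big\|\sum_i\xi_iy_i\Big\|_{L^2}.$$
If $\sum_iy_i=0$, then also $\mathbb E\|\sum_i\xi_iy_i\|\le2n\gamma\,\mathbb E\|\sum_{i\in S}y_i\|$.

### A.3 Results for our setting

Assumption 1 is in force in this subsection.

**Lemma A.4.** Suppose that $\|e\|=1$ and $\kappa\{1+\log(1/\epsilon)\}\le c$. Let $s\in\{m-1,m\}$, $k=\lceil\log(1/\epsilon)\rceil$ and $M_S=I-nG_S/s$.

(a) If $v$ has degree at most $k$, then $2^k\|M_S^kv\|_{L^2}\le\epsilon^7\|v\|_{L^2}$.

(b) There are functions $v_0,v_1$ such that $v_0+v_1=G_S^{-1}z_S$ whenever $\lambda(S)\ge\epsilon^2$. The function $v_0$ has degree at most $k$, and $\|v_0\|_*\le C\kappa^{1/2}$ and $\|v_1\|_*\le C\epsilon\kappa^{1/2}$.

**Lemma A.5.** Let $A$ be a uniform subset of size $rn$, or let it contain each unit independently with probability $r$.

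(a) $\mathbb E\|G_A-rI\|\le C\ell^{1/2}$.

(b) If $\ell\le c$ and $1/n\le r\le\pi/32$, then $\mathbb P(\|G_A\|>\pi/4)\le4r^{10}$.

**Lemma A.6.** The bounds (5) hold. If $\ell\le c$, then $\mathbb E\|Hg\|_\infty\le4\omega$.

## B Proofs of the main results

### B.1 Proof of the expansion

We first derive an identity that also holds for outcomes in a normed space. Let $\mu$ be the population mean of $Y(t)$. Let $\hat\mu(S)$ be the population average of the values fitted from $S$.

For $i\notin\mathcal K_t$, the usual deletion formulas show that $\tilde e_i=\hat e_i/(1-\hat h_i)$ is the error in predicting unit $i$ from $T-i$, and that $\hat\mu(T-i)=\hat\mu(T)-w_i\tilde e_i$. So (3) is the average over $i\in T$ of $\hat\mu(T-i)+N\tilde e_i/n$, with this term replaced by $\hat\mu(T)$ for $i\in\mathcal K_t$.

Let $F$ be any function with $F(T-i)=UG_{T-i}^{-1}z_{T-i}$ for $i\in T\setminus\mathcal K_t$. The prediction errors of the fit on $T-i$ are then $e-F(T-i)$, and they sum to zero over $T-i$. Hence
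$$\hat\mu(T-i)+N\tilde e_i/n-\mu=(N/n)(e-F)_i^\circ(T-i).$$
Since $\sum_ie_i=0$, we have $D(e)=(n/N)\sum_{i\in T}e_i$. Therefore
$$n\Big(\hat\mu_t^{\rm loo}-\mu-\frac1m\sum_{i\in T}e_i\Big)=-\frac NmD(F)+\frac nm\sum_{i\in\mathcal K_t}d_i, \tag{B.1}$$
where $d_i=\hat\mu(T)-\mu-(N/n)(e-F)_i^\circ(T-i)$.

**Proof of Theorem 1.** By homogeneity, assume that $\|e\|=1$. We must bound the second moment of (B.1) on $\mathcal A$ by $C\kappa$.

*The main term.* On $\mathcal A$, each $i\in T\setminus\mathcal K_t$ satisfies $G_{T-i}\succeq(1-\hat h_i)G_T\succeq\epsilon^2I$. We may thus take $F=U(v_0+v_1)$ from Lemma A.4 with $s=m-1$. Lemma A.2 gives $\mathbb ED(F)^2\le C\kappa$.

*The omitted units.* Let $i\in\mathcal K_t$ and $S=T-i$. On $\mathcal A$ we have $G_S+\epsilon I\preceq2G_T$, so $u_i^{\mathsf T}(G_S+\epsilon I)^{-1}u_i\ge1/4$. For $x\ge0$, considering the two sides of $s/(2n)$ shows that
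$$(x+\epsilon)^{-1}\le2n/s+\epsilon^{-1}4^k(1-nx/s)^{2k}.$$
For small $c$ we have $2n\kappa/s\le1/8$. It follows that $1\le8\epsilon^{-1}4^k\|M_S^ku_i\|^2$.

For any function $f$ and a uniform set $S$ of size $m-1$,
$$\mathbb E\sum_{i\in T}f(i,T-i)=\frac mN\,\mathbb E\sum_{i\notin S}f(i,S). \tag{B.2}$$
Let $a_i$ be real functions of degree at most $k$. Applying (B.2), and then Lemma A.4(a) to $u_ia_i$, gives
$$\mathbb E\Big\{1_{\mathcal A}\sum_{i\in\mathcal K_t}a_i(T-i)^2\Big\}\le C\epsilon^{13}\sum_i\mathbb Ea_i(S)^2. \tag{B.3}$$
Summing over coordinates extends this to vector-valued $a_i$.

Since $z_T^{\mathsf T}G_T^{-1}z_T\le\|e\|^2$, we have $\{\hat\mu(T)-\mu\}^2\le1/(n\epsilon)$ on $\mathcal A$. With $v_0,v_1$ evaluated at $T-i$, this yields
$$d_i^2\le C\Big\{\frac1{n\epsilon}+(e_i-u_i^{\mathsf T}v_0)^2+\frac{\|v_0\|^2}n+(u_i^{\mathsf T}v_1)^2+\frac{\|v_1\|^2}n\Big\}.$$
Sum over $\mathcal K_t$ and take expectations on $\mathcal A$. The first three terms contribute at most $C\epsilon^{12}$ by (B.3). The last two contribute at most $C\|v_1\|_{L^2}^2\le C\epsilon^2$ by (B.2). As $|\mathcal K_t|\le1/\epsilon$, the Cauchy–Schwarz inequality gives
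$$\mathbb E\Big\{1_{\mathcal A}\Big(\sum_{i\in\mathcal K_t}d_i\Big)^2\Big\}\le C\epsilon\le C\kappa .$$

*The probability of $\mathcal A$.* If $i\in\mathcal K_t$, then $v=G_T^{-1}u_i$ satisfies $v^{\mathsf T}G_{T-i}v=\hat h_i(1-\hat h_i)$ and $\|v\|^2\ge\hat h_i$. So $\lambda(T-i)<\epsilon$.

Form $T'$ by deleting each unit of $T$ independently with probability $\epsilon$. If arm $t$ violates a condition defining $\mathcal A$, then $\lambda(T')<\epsilon$ with conditional probability at least $1-(1-\epsilon)^{1/\epsilon}\ge1/2$. The probability $\mathbb P\{\lambda(T')<\epsilon\}$ is nonincreasing in $m$. Moreover, $S^*$ arises by the same deletion from a uniform set of binomial size with integer mean $n(1-q)\le m$. Hence $\mathbb P\{\lambda(T')<\epsilon\}\le2\delta$. Summing over the arms gives $\mathbb P(\mathcal A^c)\le8\delta$. ∎

### B.2 Proof of asymptotic normality

**Proof of Proposition 1.** Let $q'=1-(1-\epsilon)(1-q)\le q+\epsilon$, and put
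$$\varphi(h)=\{q'+(1-q')\exp(-h/\epsilon)\}^{1/h}.$$
Markov's inequality and (T5) give
$$\delta\le C\,\mathbb E\operatorname{tr}\exp(-G_{S^*}/\epsilon)\le C\operatorname{tr}\exp\Big\{\sum_i\log\varphi(h_i)\,u_iu_i^{\mathsf T}\Big\}\le C\sum_ih_i\varphi(h_i).$$
For the last step, apply Jensen's inequality with the probability weights $(u_i^{\mathsf T}v)^2$ to each vector $v$ of an orthonormal eigenbasis, and sum.

Put $a=\epsilon^{1/2}$. For $h\ge a$, since $q\ge1/2$,
$$\varphi(h)\le(q+2a)^{1/h}\le\exp(4)\,q^{1/h}.$$
By Lyapunov's inequality $\varphi$ is nondecreasing, so $\varphi(h)\le\varphi(a)$ for $h<a$. Thus
$$\delta\le C\{\Lambda+(p+1)q^{1/a}\}.$$
For $\epsilon=\epsilon_0$, the second term in braces is at most $(p+2)^{1-\log(1/q)/\kappa}$.

In case 2, the bound $\Lambda\ge\kappa2^{-1/\kappa}$ forces $\kappa\to0$, and both parts of Assumption 2 follow. In case 1, we have $\kappa\to0$, $\Lambda\le(p+1)q^{1/\kappa}$ and eventually $\log p\le1/\kappa$, so case 2 applies. Case 3 follows from $\kappa\log2\le\ell$ and Lemma A.5(a). ∎

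**Proof of Theorem 2.** Put $a_i=e_i(1)/n_1+e_i(0)/n_0$. Then $\hat\tau_e=\sum_{i\in\mathcal T_1}a_i$, $\sum_ia_i=0$ and $\sigma_n^2=(n_1n_0/n)\sum_ia_i^2$. Assumption 3 gives $\sigma_n^2\ge c\eta\mathcal E_2$. Assumption 4 then gives $\max_ia_i^2/\sum_ia_i^2\to0$. The central limit theorem of Hájek (1960) applies to $\hat\tau_e$, and Theorem 1 yields (4).

For the variance estimator, use
$$\sum_{i\in T}\hat e_i^2=\sum_{i\in T}e_i^2-z_T^{\mathsf T}G_T^{-1}z_T .$$
On $\mathcal A$, the last term is at most $\|G_T^{-1}z_T\|^2=O_{\mathbb P}(\kappa n\mathcal E_2)$, by Lemma A.4(b) with $s=m$. The sum $\sum_{i\in T}e_i^2$ has mean $\pi\|e\|^2$ and variance at most $n\mathcal E_2\mathcal E_\infty^2=o(n^2\mathcal E_2^2)$. Thus $\hat\sigma^2=\sum_tn_t^{-1}\|e(t)\|^2+o_{\mathbb P}(\mathcal E_2)$, which is the claim. ∎

### B.3 Proof of the expansion for many outcomes

**Proof of Theorem 4(a).** Lemma A.5(a) bounds $\mathbb P(\mathcal B^c)$. We may assume that $\kappa\le\pi/4$. On $\mathcal B$, the set $\mathcal K_t$ is then empty and $\lambda(T-i)\ge\pi/4$ for every $i\in T$. Define $F^{(k)}(S)=U(I-G_S)^kz_S$. By the Neumann series, (B.1) equals
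$$-\sum_{k\ge0}\frac NmD(F^{(k)}).$$
We first bound a version of each term in which many units are left out. We then extrapolate to one unit.

*Step 1: a Gaussian bound.* Let $V(S)^2=\mathbb E_g\|g^{\mathsf T}Uz_S\|^2$. We have $g^{\mathsf T}Uz_S=\sum_{j\in S}(Hg)_je_j$, and the corresponding sum over all units is zero. For a uniform set $S$ of any size, Lemma A.3, (T1) and Lemma A.6 give
$$\|V(S)\|_{L^2}\le2\Big\|\sum_j\xi_j(Hg)_je_j\Big\|_{L^2}\le Cn\omega\mathcal R. \tag{B.4}$$

*Step 2: leaving out $a$ units.* Let $S$ be a uniform subset of $T$ of size $m-a$. Define
$$Q_k=\frac1a\sum_{i\in T\setminus S}\ \sum_{j\notin S}\{F_i^{(k)}(S)-F_j^{(k)}(S)\},\qquad R_k(a)=\mathbb E(Q_k\mid T).$$
Then $R_k(1)=(N/m)D(F^{(k)})$.

Given $S$, the set $T\setminus S$ is a uniform subset of $S^c$ of size $a$. Apply Lemma A.3 in $S^c$, and then (T1), noting that $U^{\mathsf T}g$ is standard normal. This gives
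$$\{\mathbb E(\|Q_k\|^2\mid S)\}^{1/2}\le\frac{Cn}a\{\mathbb E_g\|g^{\mathsf T}U(I-G_S)^kz_S\|^2\}^{1/2}\le\frac{Cn}a\{1-\lambda(S)\}^kV(S).$$
On $\mathcal B$, either $\lambda(S)\ge\pi/4$ or $\|G_{T\setminus S}\|>\pi/4$. By (B.4) and the Cauchy–Schwarz inequality,
$$\mathbb E\{\|R_k(a)\|1_{\mathcal B}\}\le\frac{Cn}a\Big\{(1-\pi/4)^k+\mathbb P(\|G_{T\setminus S}\|>\pi/4)^{1/2}\Big\}\,n\omega\mathcal R. \tag{B.5}$$

*Step 3: extrapolation.* Fix $T$. The inner sum in $Q_k$ has degree at most $k+2$ in $S$. The quantity $R_k(a)$ is the average over $i\in T$ of its expectation for a uniform subset $S$ of $T-i$ of size $m-a$. Such a set contains $j$ given units of $T-i$ with probability $\binom{m-a}j/\binom{m-1}j$. Hence $R_k(a)$ is a polynomial in $a$ of degree at most $k+2$.

Put $L=k+3$ and $\Delta=\lfloor m/(64L^3)\rfloor$. Suppose first that $\Delta\ge1$. Interpolate at the integers $a_l=1+\Delta l^2$, $l=1,\dots,L$. The Lagrange coefficients for evaluation at $a=1$ have absolute values
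$$\prod_{j\ne l}\frac{j^2}{|j^2-l^2|}=\frac{2(L!)^2}{(L-l)!\,(L+l)!}\le2 .$$
Also $a_l/n\le\pi/(32L)$ and $\sum_ln/a_l\le CL^3$. By (B.5) and Lemma A.5(b),
$$\mathbb E\{\|R_k(1)\|1_{\mathcal B}\}\le CL^3\{(1-\pi/4)^k+L^{-5}\}\,n\omega\mathcal R. \tag{B.6}$$
If $\Delta=0$, then $n\le CL^3$. In that case (B.6) follows from (B.5) with $a=1$, where the probability term is zero. The right side of (B.6) is summable in $k$, which proves (6).

Finally, $\hat e_i-e_i=-u_i^{\mathsf T}G_T^{-1}z_T$. Given $T$, the vector $\sum_{i\in T}g_iG_T^{-1}u_i$ has covariance $G_T^{-1}$, which is at most $(2/\pi)I$ on $\mathcal B$. So (7) follows from (T1) and (B.4). ∎

### B.4 Proofs of the lower bounds

In each proof we randomize some signs in the outcomes. A lower bound on the average error probability then holds for at least one fixed choice of signs.

**Proof of Theorem 3(a).** If the group sizes are $b_j$, then $\Lambda=\sum_jq^{b_j}$. Groups with $b_j>n^{1/3}$ contribute $o(1)$. The smaller arm misses any other group with probability
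$$\prod_{l=0}^{b_j-1}\frac{qn-l}{n-l}=\{1-o(1)\}q^{b_j},$$
uniformly in $j$. By (T6), along a subsequence it misses some group with probability bounded away from zero.

Add $nM_n\zeta_j$ to that arm's potential outcomes in group $j$, where the $\zeta_j$ are independent signs. The residuals do not change. Flipping the sign of the first missed group leaves the data unchanged and moves $\tau$ by at least $2M_n$. Given that some group is missed, the error is therefore at least $M_n$ with probability at least $1/2$. ∎

**Proof of Theorem 3(b).** Let $b\to\infty$, $p=4^b$, $n=2p(b+b^2)$ and $n_1=n_0$. Covariate $j$ equals $1$ on a set $A_j$ of $b$ units, equals $2^{-b}$ on a set $B_j$ of $b^2$ units, and is zero elsewhere. All these sets are disjoint. Let $Z$ be the remaining $n/2$ units.

For $f=\alpha\mathbf 1+X\beta$, restriction to $Z$ gives $n^{1/2}|\alpha|\le C\|f\|$, and hence $b^{1/2}\|\beta\|\le C\|f\|$. Since $\|f\|_\infty\le|\alpha|+\|\beta\|$, we get $\kappa\le C/b$.

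Take $\epsilon=5^{-b}$. By Hoeffding's inequality, with probability tending to one $S^*$ contains at least a quarter of $Z$ and of every $B_j$. On that event the same argument gives
$$n^{1/2}|\alpha|+b2^{-b}\|\beta\|\le C\|f_{S^*}\|,$$
where $f_{S^*}$ is the restriction of $f$. So $\|f\|\le C2^b\|f_{S^*}\|$, that is, $\lambda(S^*)\ge c4^{-b}$. Thus $\delta\to0$ and $\kappa\log(1/\epsilon)=O(1)$.

Let $Y(1)$ equal a random sign $\zeta_j$ on $A_j$ and zero elsewhere. Let $Y(0)$ equal $\pm b(2/n)^{1/2}$ on two halves of $Z$ and zero elsewhere. Then $e(0)=Y(0)$ has norm $b$ and is orthogonal to $e(1)$. Also $\|Y(1)-X\zeta\|=b$, so $\|e(1)\|\le b$ and $\|e(1)\|_\infty\le2^{-b}+\kappa^{1/2}b$. Assumptions 3 and 4 hold, and $n^{-1/2}\sigma_n\le Cb/n$.

Now $\tau=(b/n)\sum_j\zeta_j$. By (T6), the number $K$ of sets $A_j$ missed by $\mathcal T_1$ is $2^b\{1+o_{\mathbb P}(1)\}$. Their signs remain independent and uniform given the data. A sum of $K$ signs has largest atom at most $CK^{-1/2}$. Hence $\mathbb P(|\tilde\tau-\tau|\le2^{b/4}b/n)\to0$. ∎

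**Proofs of Theorems 3(c) and 4(b).** Let $H_0=H-\mathbf 1\mathbf 1^{\mathsf T}/n$, and fix a set $\mathcal J$ of units. Use outcomes in $\mathbb R^{\mathcal J}$ with the maximum norm. Let coordinate $j$ of $Y_i(t)$ be $\zeta_j(t)1\{i=j\}$, with independent signs.

If $j\notin\mathcal T_t$, the sign $\zeta_j(t)$ is unobserved. Its coefficient in coordinate $j$ of $\tau+\hat\tau_e$ has absolute value
$$\Big|\frac1n-\frac1{n_t}\sum_{i\in\mathcal T_t}H_{ji}\Big|=\frac1{n_t}\Big|\sum_{i\in\mathcal T_1}(H_0)_{ji}\Big|.$$
Put $W=\max_{j\in\mathcal J}|\sum_{i\in\mathcal T_1}(H_0)_{ji}|$. Given the assignment, $\|\tilde\tau-\tau-\hat\tau_e\|_\infty\ge W/n$ with probability at least $1/2$.

The columns of $H_0$ sum to zero. By Lemma A.3 and (T1), both $\mathbb EW$ and $\|W\|_{L^2}$ are comparable to $\omega_{\mathcal J}=\mathbb E\max_{j\in\mathcal J}|(H_0\xi)_j|$. The Paley–Zygmund inequality gives $\mathbb P(W\ge c\omega_{\mathcal J})\ge c$.

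If $\mathcal J$ is one unit of largest leverage, then $\omega_{\mathcal J}\ge c\kappa^{1/2}$ and $\mathcal E_2\le1/n$. This proves Theorem 3(c). If $\mathcal J$ contains all units, then $\omega\le\omega_{\mathcal J}+n^{-1/2}\le C\omega_{\mathcal J}$ and $n\mathcal R=\mathbb E\|(I-H)\xi\|_\infty\le1+\omega$. This proves Theorem 4(b). ∎

## C Proofs of the lemmas

**Proof of Lemma A.1.** The first bound comes from the spectrum of the Bernoulli–Laplace chain (Diaconis and Shahshahani, 1987). The operator $v\mapsto v-\mathbb E\{v(S')\mid S\}$ is self-adjoint. It sends a product of $j$ distinct indicators to $j(n-j+1)/\{s(n-s)\}$ times that product, plus terms of lower degree. On functions of degree at most $k$, its eigenvalues are therefore at most $k\gamma$. This gives the first bound.

For the second we use an exchangeable pair, as in Mackey et al. (2014). We have
$$\mathbb E(u_Ju_J^{\mathsf T}-u_{J'}u_{J'}^{\mathsf T}\mid S)=\gamma(G_S-sI/n),$$
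and $(S,S',J,J')$ has the same law as $(S',S,J',J)$. Write $v=v(S)$ and $v'=v(S')$. Then
$$\begin{aligned}\gamma\,|\mathbb Ev^{\mathsf T}(G_S-sI/n)v|&=|\mathbb E\{(u_J^{\mathsf T}v)^2-(u_J^{\mathsf T}v')^2\}|\\&\le\kappa^{1/2}\|v-v'\|_{L^2}\{s^{-1/2}+(n-s)^{-1/2}\}\|v\|_{L^2}\\&\le2\gamma(k\kappa)^{1/2}\|v\|_{L^2}^2 .\end{aligned}$$
Multiplication by $G_S-sI/n$ is self-adjoint. Its compression to functions of degree at most $k+1$ therefore has norm at most $2\{(k+1)\kappa\}^{1/2}$. On functions of degree at most $k$, it agrees with this compression. ∎

**Proof of Lemma A.2.** The argument parallels the $L^2$ bound for Skorokhod integrals. By (B.2), the diagonal terms of $\mathbb ED(F)^2$ sum to at most $(m/N)\|F\|_{L^2}^2$.

Let $W$ be a uniform set of size $m-2$. For distinct $i,j\notin W$, put $A_{ij}=F_i^\circ(W+j)$. All sums below are over units outside $W$. The off-diagonal terms sum to
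$$\frac{m(m-1)}{N(N+1)}\,\mathbb E\sum_{i\ne j}A_{ij}A_{ji}.$$
Let $\bar F$ be the average of $F(W+j)$ over $j\notin W$. Let $b_i$ be $\bar F_i$ centered over $W^c$, and put $B_{ij}=A_{ij}-b_i$. Since $\sum_{i:i\ne j}A_{ij}=0$ and $\sum_ib_i=0$,
$$\sum_{i\ne j}A_{ij}A_{ji}=\sum_{i\ne j}B_{ij}B_{ji}+\sum_ib_i^2\le\sum_{i\ne j}B_{ij}^2+\sum_ib_i^2 .$$
Column $j$ of $B$ is the vector $F(W+j)-\bar F$ centered over $(W+j)^c$, plus the constant $b_j/N$. The right side is therefore at most
$$\sum_j\|F(W+j)-\bar F\|^2+2\|\bar F\|^2 .$$
Its expectation is at most $(N/2)\mathbb E\|F(S')-F(S)\|^2+2\|F\|_{L^2}^2$. ∎

**Proof of Lemma A.3.** Let $\tilde S$ be an independent copy of $S$. By Jensen's inequality, the left side of the first bound is at most $\|\sum_Sy_i-\sum_{\tilde S}y_i\|_{L^2}$. Given the symmetric difference, $S\setminus\tilde S$ is a uniform half of it. Generate this half by pairing its elements at random and choosing one from each pair by a fair coin. The difference of sums becomes $\sum_l\xi_l(y_{i_l}-y_{j_l})$ over disjoint pairs. The triangle inequality and (T1) give the first bound.

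Now suppose that $\sum_iy_i=0$, and let $Z_k$ be the sum of the first $k$ vectors in a random order. Then $\mathbb E(Z_s\mid Z_k)$ equals $Z_k(n-s)/(n-k)$ for $k\le s$, and $Z_ks/k$ for $k\ge s$. So $\mathbb E\|Z_k\|\le n\gamma\,\mathbb E\|Z_s\|$ for every $k$. Finally, $\sum_i\xi_iy_i$ has the law of $2Z_k$ with an independent binomial $k$. ∎

**Proof of Lemma A.4.** Put $\theta=\exp(-7)/2$. For small $c$, Lemma A.1 gives $\|M_Sv\|_{L^2}\le\theta\|v\|_{L^2}$ for every $v$ of degree at most $2k$. Since $(2\theta)^k\le\epsilon^7$, part (a) follows.

The function $z_S$ has degree at most one. As $\sum_iu_ie_i=0$, the variance formula for a sample total gives $\mathbb E\|z_S\|^2\le\sum_ih_ie_i^2\le\kappa$. Lemma A.1 then gives
$$\|M_S^lz_S\|_*\le C(l+1)^{1/2}\theta^l\kappa^{1/2}\qquad(0\le l\le k). \tag{C.1}$$

Fix a smooth function $\psi$ that is zero on $(-\infty,1/2]$ and one on $[1,\infty)$. Let $\chi(x)=\psi(x/\epsilon^2)\psi(2-x)/x$, with $\chi(0)=0$. Then $\chi(x)=1/x$ on $[\epsilon^2,1]$. Define
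$$v_0=\frac ns\sum_{l<k}M_S^lz_S,\qquad v_1=\chi(G_S)M_S^kz_S .$$
The identity $G_S^{-1}=(n/s)\sum_{l<k}M_S^l+G_S^{-1}M_S^k$ shows that $v_0+v_1=G_S^{-1}z_S$ when $\lambda(S)\ge\epsilon^2$. The bound on $v_0$ follows from (C.1).

The function $\chi$ is supported in $[0,2]$, and it and its first two derivatives are bounded by $C\epsilon^{-6}$. By Plancherel's theorem and the Cauchy–Schwarz inequality,
$$\chi(x)=\int\hat\chi(y)\exp(\mathrm iyx)\,dy,\qquad \int(1+|y|)|\hat\chi(y)|\,dy\le C\epsilon^{-6}.$$
For a complex vector $w$ determined by $S$,
$$\mathbb E\{\|(G_{S'}-G_S)w\|^2\mid S\}\le2\kappa\gamma\|w\|^2 .$$
Duhamel's formula states that
$$\exp(\mathrm iyG_{S'})-\exp(\mathrm iyG_S)=\mathrm i\int_0^y\exp\{\mathrm i(y-x)G_{S'}\}(G_{S'}-G_S)\exp(\mathrm ixG_S)\,dx .$$
The exponentials are unitary, so Minkowski's inequality gives
$$n\,\mathbb E[\|\{\chi(G_{S'})-\chi(G_S)\}w\|^2\mid S]\le C\epsilon^{-12}\|w\|^2 .$$
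Take $w(S)=M_S^kz_S$ and write
$$v_1(S')-v_1(S)=\chi(G_{S'})\{w(S')-w(S)\}+\{\chi(G_{S'})-\chi(G_S)\}w(S).$$
Then $\|v_1\|_*\le C\epsilon^{-6}\|w\|_*\le C\epsilon\kappa^{1/2}$ by (C.1). ∎

**Proof of Lemma A.5.** For (a), use Lemma A.3 or ordinary symmetrization, followed by (T1) and (T2), with the units ordered by leverage.

The event in (b) is increasing in $A$. By the binomial median property, it suffices to prove the bound $2r^{10}$ under independent inclusion.

Consider the $\lfloor r^{-1/2}\rfloor$ units of largest leverage. The probability that $A$ contains at least $20$ of them is at most $(r^{1/2})^{20}=r^{10}$. Otherwise they contribute at most $20\kappa\le\pi/8$ to $\|G_A\|$.

Every other unit has leverage at most $2\ell/\log(1/r)$. The norm of their contribution is a convex function of the inclusion indicators, with squared Lipschitz constant at most $2\ell/\log(1/r)$. By (a), its mean is at most $r+C\ell^{1/2}\le\pi/16$. By (T4), it exceeds $\pi/8$ with probability at most $r^{\pi^2/(1024\ell)}\le r^{10}$. ∎

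**Proof of Lemma A.6.** Hoeffding's inequality gives
$$\mathbb P(\|H\xi\|_\infty>x\ell^{1/2})\le2\sum_k(k+1)^{-x^2/2},$$
so $\omega\le C\ell^{1/2}$.

For the lower bound, choose $k$ and $h=h_{(k)}$ with $\ell=h\log(k+1)$. If $k+1\le(256/h)^2$, then $\ell\le Ch^{1/2}\le C\omega$.

Otherwise, call unit $i$ large if $h_i>4h$. By the definition of $\ell$, there are at most $(k+1)^{1/4}$ large units. Since $\sum_jH_{ij}^2\le1$, at most $2(k+1)^{1/4}/h$ units $j$ have $\sum_{i\text{ large}}H_{ij}^2>h/2$. Discard both kinds from the $k$ units of highest leverage. At least $k/2$ remain.

For each remaining $j$, let $t_j$ be row $j$ of $H$ with the coordinates of large units set to zero. Then
$$\|t_j\|^2\ge h/2,\qquad\|t_j\|_\infty\le4h,\qquad\sum_{j'}(t_j^{\mathsf T}t_{j'})^2\le\|Ht_j\|^2\le4h .$$
If $\|t_j-t_{j'}\|^2<h/2$, then $t_j^{\mathsf T}t_{j'}>h/4$. For each $j$ this happens for at most $64/h$ indices $j'$. So we can select at least $kh/128\ge(k+1)^{1/2}$ vectors with pairwise squared distances at least $h/2$. Now (T1) and (T3) give $\omega\ge c\min(\ell^{1/2},1)$, which completes (5).

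For the last claim, log-concavity gives
$$\mathbb P(|g_i|>2+x)\le\mathbb P(|g_i|>2)\,\mathbb P(|g_i|>x)\qquad(x\ge0).$$
We can therefore couple so that $|g_i|\le2+1\{i\in A\}|g_i'|$. Here $A$ includes units independently with probability below $0.05$, and $g'$ is standard normal and independent of $A$. Given $A$, the vector $\sum_{i\in A}g_i'u_i$ has covariance $G_A$. By (T1) and Lemma A.5(a),
$$\mathbb E\|Hg\|_\infty\le2\omega+\mathbb E\|G_A\|^{1/2}\,\mathbb E\|Hg\|_\infty\le2\omega+(0.05+C\ell^{1/2})^{1/2}\,\mathbb E\|Hg\|_\infty .$$
For small $\ell$ the last coefficient is at most $1/2$, so $\mathbb E\|Hg\|_\infty\le4\omega$. ∎
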